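\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\acc}{{\rm acc}}
\newcommand{\dec}{{\rm dec}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^\frown}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\force}{\Vdash}
\newcommand{\power}{\mathcal{P}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\def\qedref#1{$\qed_{\ref{#1}}$}

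\title{Uniformization and saturation at inaccessible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 03E35, 03E55, 20K20}
\keywords{Ladder system uniformization, Whitehead groups, nonstationary ideal, Radin forcing}

\begin{document}

\begin{abstract}
We prove that a strongly inaccessible cardinal $\kappa$ can carry a ladder system which is indexed by an entire club and has the uniformization property. In the same model the nonstationary ideal over $\kappa$ is $\kappa^{++}$-saturated, while $2^\kappa$ is arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Uniformization of ladder systems emerged from the work of Shelah on the Whitehead problem, see \cite{Sh77} and \cite{EM}. It asserts that local colorings, one for each member of a given set of limit ordinals, can be glued into a single function with only bounded errors.

\begin{definition}[Uniformization]
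\label{defunif}
Let $\kappa$ be a regular uncountable cardinal, and let $E\subseteq\kappa$ consist of limit ordinals. \newline
A \textbf{ladder system} on $E$ is a sequence $\vec L=\la L_\delta\mid\delta\in E\ra$ in which $L_\delta$ is a cofinal subset of $\delta$ of order type $\cf(\delta)$. A \textbf{coloring} of $\vec L$ is a sequence of functions $c_\delta:L_\delta\to\kappa$, and it is \textbf{regressive} if $c_\delta(\xi)<\xi$ for all $\delta$ and all nonzero $\xi\in L_\delta$. A function $u$ \textbf{uniformizes} the coloring if for every $\delta\in E$ we have $u(\xi)=c_\delta(\xi)$ for all sufficiently large $\xi\in L_\delta$. \newline
We say that $\vec L$ has the \textbf{uniformization property} if every regressive coloring of $\vec L$ is uniformized by some function.
\end{definition}

Under ${\rm MA}_{\aleph_1}$, every coloring of a ladder system on $\omega_1$ with countably many colors can be uniformized. The main obstacle to uniformization is the weak diamond $\Phi_\kappa$ of Devlin and Shelah, \cite{DS}. It says that for every $F:{}^{<\kappa}2\to2$ there is $g\in{}^\kappa2$ such that $\{\delta\mid F(f\uhr\delta)=g(\delta)\}$ is stationary for all $f\in{}^\kappa2$. Given a ladder system on a club, put $F(f\uhr\delta)=0$ exactly when $f$ is eventually $0$ on $L_\delta$. If $g$ is supplied by $\Phi_\kappa$, then the coloring which is constantly $1-g(\delta)$ on $L_\delta$ cannot be uniformized. So uniformization on a club refutes the weak diamond, even when only two colors are used. In general it is the stronger statement, as the Cohen model shows for $\kappa=\aleph_1$.

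At a successor cardinal $\kappa=\mu^+$, the familiar models of uniformization on a club are obtained by making $2^\mu$ large, and by \cite{DS} this cannot be avoided. There is no such route when $\kappa$ is strongly inaccessible, and the known results are local. Shelah \cite{Sh03} forced uniformization at a strongly inaccessible cardinal on a stationary set which is non-reflecting and has a fat complement. Global results are available for the weaker statements. Woodin used Radin forcing to violate $\Diamond_\kappa$, and Ben-Neria, Garti and Hayut \cite{BGH} used it to violate $\Phi_\kappa$. These theorems were extended to the least inaccessible cardinal in \cite{Go}, and to cardinals with strong reflection properties in \cite{BN} and \cite{BZ1}. Another method for violating $\Diamond_\kappa$ appears in \cite{BZ2}. To the best of our knowledge it has been open whether uniformization can hold on a club of a strongly inaccessible cardinal, or even on all the points of countable cofinality in a club.

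The saturation of the nonstationary ideal has a parallel history. Recall that $\NS_\kappa$ is $\theta$-saturated if there are no $\theta$ stationary subsets of $\kappa$ with pairwise nonstationary intersections. The restriction of $\NS_\kappa$ to a suitable stationary set can be $\kappa^+$-saturated, by Jech and Woodin \cite{JW} and by Gitik \cite{Gi86}. However, Gitik and Shelah \cite{GS} proved that $\NS_\kappa$ itself is never $\kappa^+$-saturated for $\kappa>\aleph_1$. The diamond yields $2^\kappa$ almost disjoint stationary sets, and it is natural to ask whether a strongly inaccessible cardinal always carries that many.

We settle both questions in one model.

\begin{theorem}[The main theorem]
\label{main}
Assume GCH, and let $\kappa$ be supercompact. There is a generic extension in which $\kappa$ is strongly inaccessible, $2^\kappa$ exceeds both $\kappa^{++}$ and any ordinal given in advance, and:
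\begin{enumerate}
\item [$(\aleph)$] Some ladder system on a club of $\kappa$ has the uniformization property.
\item [$(\beth)$] $\NS_\kappa$ is $\kappa^{++}$-saturated.
\end{enumerate}
One can also arrange either one of the following:
\begin{enumerate}
\item [$(\gimel)$] There is a non-free abelian group $W$ of size $\kappa$ such that $\Ext(W,N)=0$ for every abelian group $N$ of size less than $\kappa$, and $W$ remains non-free in every cofinality preserving extension.
\item [$(\daleth)$] Any fewer than $\kappa$ stationary subsets of $\kappa$ reflect simultaneously.
\end{enumerate}
\end{theorem}

Item $(\beth)$ is optimal by \cite{GS}. Item $(\daleth)$ shows that uniformization at an inaccessible cardinal does not depend on non-reflection.

The key idea comes from \cite{BGH}. If a measure sequence on $\kappa$ has length $\lambda$ and $2^\kappa=2^\lambda$, then a single subset $X$ of $\kappa$ can store one forcing name for each of the measures. A point $\delta$ of the Radin club recovers from $X\cap\delta$ the name which belongs to it. This defeats the weak diamond, where the decoding is done at $\delta$. For uniformization, the decoding must be done below $\delta$, by a ladder point which does not know $\delta$ and may serve many ladders. We therefore store one name for each \emph{pair} of measures, and we build into the ladder points a tag which tells them which name to look up.

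Large cardinals cannot be avoided here, at least when $\kappa$ is Mahlo, see \cite{Ze}. We write $p\leq q$ when $q$ is the stronger condition. For a set of ordinals $C$, we denote by $\acc(C)$ the set of its accumulation points below $\sup C$.

\section{Radin forcing and local names}

Our reference for the forcing of Radin \cite{Ra} is \cite[Section 5]{Gi}.

\begin{definition}[Measure sequences]
A sequence $\vec w=\la\kappa(\vec w)\ra\fr\la w_\tau\mid\tau<\ell(\vec w)\ra$ is a \textbf{measure sequence} if $\ell(\vec w)=0$, or if there is an elementary embedding $j:V\to M$ with critical point $\kappa(\vec w)$ and ${}^{\kappa(\vec w)}M\subseteq M$ such that for every $\tau<\ell(\vec w)$,
\[\vec w\uhr\tau\in M\quad\text{and}\quad w_\tau=\{A\subseteq V_{\kappa(\vec w)}\mid\vec w\uhr\tau\in j(A)\}.\]
Here $\vec w\uhr\tau=\la\kappa(\vec w)\ra\fr\la w_\sigma\mid\sigma<\tau\ra$. We let $\cap\vec w=\bigcap_{\tau<\ell(\vec w)}w_\tau$. A statement holds for \textbf{$\vec w$-almost all} $\vec\nu$ if it holds on a set in $\cap\vec w$. If $\ell(\vec w)=0$ then we regard this as vacuously true.
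\end{definition}

Each $w_\tau$ is $\kappa(\vec w)$-complete. It is also closed under the diagonal intersections $\{\vec\nu\mid\forall v\in V_{\kappa(\vec\nu)}\ \vec\nu\in A_v\}$.

From now until the proof of Theorem \ref{main} we assume the following.
\begin{enumerate}
\item [$(*)$] $\lambda>\kappa$ is regular and $2^\kappa=2^\lambda$. The embedding $j:V\to M$ is an extender ultrapower with critical point $\kappa$, ${}^\kappa M\subseteq M$ and $V_{\kappa+2}\subseteq M$.
\end{enumerate}
Then $\lambda<2^\kappa$, and every set of hereditary size at most $2^\kappa$ belongs to $M$. In particular, $M\models2^\kappa=2^\lambda$. By a lemma of Cummings and Woodin (see \cite[Section 5.1]{Gi}), $j$ generates a measure sequence $\vec U=\la\kappa\ra\fr\la U_\tau\mid\tau<\lambda\ra$ whose measures concentrate on measure sequences.

Let $\MS$ be the set of measure sequences $\vec\nu$ such that $\kappa(\vec\nu)<\kappa$ is inaccessible and $\ell(\vec\nu)<2^{\kappa(\vec\nu)}$. Then $\MS\in\cap\vec U$. Notice that if $\vec\mu,\vec\nu\in\MS$ and $\kappa(\vec\mu)<\kappa(\vec\nu)$ then $\vec\mu\in V_{\kappa(\vec\nu)}$.

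Call $A\subseteq\MS$ \textbf{coherent} if $A\cap V_{\kappa(\vec\nu)}\in\cap\vec\nu$ for every $\vec\nu\in A$ of positive length. Every member of $\cap\vec U$ has a coherent subset in $\cap\vec U$. We fix a coherent set $\A\in\cap\vec U$, to be specified in the next section, and we use only its members in the forcing.

\begin{definition}[Radin forcing]
Let $\vec w\in\A\cup\{\vec U\}$ have positive length. A condition in $R(\vec w)$ is a finite sequence $p=\la\la\vec\mu_i,a_i\ra\mid i\leq k\ra$ such that:
\begin{enumerate}
\item [$(a)$] $\vec\mu_i\in\A$ for $i<k$, $\vec\mu_k=\vec w$, and the ordinals $\kappa(\vec\mu_i)$ increase.
\item [$(b)$] $a_i\subseteq\A\cap V_{\kappa(\vec\mu_i)}$, and if $i>0$ then the critical points of the members of $a_i$ exceed $\kappa(\vec\mu_{i-1})$.
\item [$(c)$] $a_i\in\cap\vec\mu_i$ if $\ell(\vec\mu_i)>0$, and $a_i=\emptyset$ otherwise.
\end{enumerate}
We write $p=d\fr\la\vec w,a_k\ra$ and call $d$ the \textbf{stem} of $p$. A \textbf{direct extension} shrinks the sets $a_i$. A \textbf{one-point extension} inserts some $\vec\nu\in a_i$, together with $a_i\cap V_{\kappa(\vec\nu)}$ if $\ell(\vec\nu)>0$, and keeps in $a_i$ only the members above $\kappa(\vec\nu)$, provided that the result is a condition. The order is generated by these two operations.
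\end{definition}

For a generic $G\subseteq R(\vec w)$, let $MS_G$ be the set of measure sequences which occur in stems of members of $G$. For $Z\subseteq\MS$ put $O(Z)=\{\kappa(\vec\nu)\mid\vec\nu\in Z\cap MS_G\}$, and let $C_G=O(\MS)$. The next facts can be found in \cite{Gi}.

\begin{facts}
\label{facts}
\begin{enumerate}
\item $R(\vec w)$ is $\kappa(\vec w)^+$-cc and preserves cardinals. Every statement of the forcing language is decided by a direct extension of any given condition.
\item If $\vec\mu$ has positive length and occurs in the stem of $p$, then the extensions of $p$ factor as a product of a part of $R(\vec\mu)$ and a part of $R(\vec w)$ which lives above $\kappa(\vec\mu)$.
\item $C_G$ is closed and unbounded in $\kappa(\vec w)$. Its accumulation points are the ordinals $\kappa(\vec\mu)$ for $\vec\mu\in MS_G$ of positive length. Every set in $\cap\vec w$ contains all but boundedly many members of $MS_G$.
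\item If $\vec\mu\in MS_G$ has positive length, then the set $G(\vec\mu)$ of initial segments of members of $G$ which lie in $R(\vec\mu)$ is $R(\vec\mu)$-generic. Moreover, $MS_{G(\vec\mu)}=MS_G\cap V_{\kappa(\vec\mu)}$, and every subset of $\kappa(\vec\mu)$ in $V[G]$ belongs to $V[G(\vec\mu)]$.
\item Since $\cf(\lambda)>\kappa$, the cardinal $\kappa$ remains strongly inaccessible after forcing with $R(\vec U)$. If $0<\ell(\vec w)<\kappa(\vec w)^+$ then $R(\vec w)$ singularizes $\kappa(\vec w)$.
\end{enumerate}
\end{facts}

We shall code $R(\vec\mu)$-names for subsets of $\beta=\kappa(\vec\mu)$ by subsets of $V_\beta$. Let $z\subseteq V_\beta$ and $\xi,i<\beta$. Suppose that there is a unique $d$ with $\la\xi,i,0,d\ra\in z$, and let $a=\{b\mid\la\xi,i,1,b\ra\in z\}$. If $d\fr\la\vec\mu,a\ra$ is a condition, denote it by $q^z_{\xi,i}$. For a generic $K\subseteq R(\vec\mu)$ put
\[z[K]=\{\xi<\beta\mid q^z_{\xi,i}\text{ is defined and belongs to }K\text{ for some }i\}.\]
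By the $\beta^+$-cc, every $\beta$-sequence of antichains of $R(\vec\mu)$ is coded in this way.

The reduction of names in the next lemma goes back to Woodin, and is used in \cite{BGH}, \cite{BN} and \cite{BZ1}. We need a version in which the function $f$ does not depend on a condition, so we include the proof.

\begin{lemma}[Local names]
\label{local}
Let $\vec w\in\A\cup\{\vec U\}$ have positive length. Let $\dot x$ be an $R(\vec w)$-name for a function on $\kappa(\vec w)$ such that $\dot x(\beta)\subseteq\beta$ for all $\beta$. \newline
There is a function $f\in V$, with $f(\vec\mu)\subseteq V_{\kappa(\vec\mu)}$, such that for every generic $G$ and all but boundedly many $\vec\mu\in MS_G$ of positive length, letting $\beta=\kappa(\vec\mu)$:
\begin{enumerate}
\item [$(a)$] $\dot x^G(\beta)=f(\vec\mu)[G(\vec\mu)]$.
\item [$(b)$] For each $\xi<\beta$, the statement $\xi\in\dot x(\beta)$ is decided by a member of $G$ whose stem ends with $\vec\mu$.
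\end{enumerate}
\end{lemma}

\pf
Fix $\vec\mu\in\A\cap V_{\kappa(\vec w)}$ of positive length, and let $\beta=\kappa(\vec\mu)$. The conditions in which $\vec\mu$ occurs form a product $R(\vec\mu)\times R'$, where $R'$ is the part of $R(\vec w)$ above $\beta$. For $q\in R(\vec\mu)$ and $\xi<\beta$, consider the two statements ``$q\force\xi\in\dot x(\beta)$'' and ``$q\force\xi\notin\dot x(\beta)$'' of the forcing language of $R'$. Altogether there are at most $2^\beta<\kappa(\vec w)$ such statements. By Facts \ref{facts}(1) and the completeness of $\cap\vec w$, a single condition $\la\vec w,A_{\vec\mu}\ra\in R'$ decides all of them.

For each $\xi<\beta$, densely many $q\in R(\vec\mu)$ are such that $q\fr\la\vec w,A_{\vec\mu}\ra$ decides $\xi\in\dot x(\beta)$. Indeed, if $(q,r)$ decides this and $r\geq\la\vec w,A_{\vec\mu}\ra$, then $r$ forces one of the two statements about $q$, and hence so does $\la\vec w,A_{\vec\mu}\ra$. Choose a maximal antichain of such conditions $q$ for each $\xi$. Let $f(\vec\mu)$ code the members of these antichains for which the decision is positive.

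Let $A^*$ be the diagonal intersection of the sets $A_{\vec\mu}$. Given $G$, pick $p\in G$ whose top set is contained in $A^*$. Suppose that $\vec\mu\in MS_G$ has positive length and lies above the stem of $p$, and take $p'\geq p$ in $G$ in which $\vec\mu$ occurs. The part of $p'$ above $\vec\mu$ is built from members of $A^*$ which lie above $\kappa(\vec\mu)$, and all of these belong to $A_{\vec\mu}$. Hence $q\fr\la\vec w,A_{\vec\mu}\ra\in G$ for every $q\in G(\vec\mu)$. Both $(a)$ and $(b)$ follow.
\hfill \qedref{local}

\section{Uniformization on a club}

We begin with the tags and the coding, both of which live in the ground model.

For every inaccessible $\alpha<\kappa$, fix an enumeration $\la x^\alpha_i\mid i<2^\alpha\ra$ of $\power(\alpha)$ without repetitions. Let $\mathcal F_\alpha$ be the set of partial functions $F$ from $\power(\alpha)\times\power(\alpha)$ to $\power(V_\alpha)$ such that $2^{|F|}\leq2^\alpha$. If $2^\theta\leq2^\alpha$ then $(2^\alpha)^\theta\leq2^\alpha$, so $|\mathcal F_\alpha|=2^\alpha$. Fix a surjection $h_\alpha:\power(\alpha)\to\mathcal F_\alpha$.

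Let $\la x^\kappa_i\mid i<2^\kappa\ra$ and $h_\kappa$ be the objects obtained by applying $j$ to these choices and evaluating at $\kappa$. By $(*)$, the range of $h_\kappa$ contains every partial function from $\power(\kappa)\times\power(\kappa)$ to $\power(V_\kappa)$ of size at most $\lambda$.

\begin{definition}[Tags and decoding]
The \textbf{tag} of $\vec\nu\in\MS$ is $t(\vec\nu)=x^{\kappa(\vec\nu)}_{\ell(\vec\nu)}$. For $\tau<\lambda$ we let $t_\tau=j(t)(\vec U\uhr\tau)=x^\kappa_\tau$. \newline
For $\vec\mu\in\MS$ and $X,Y\subseteq\kappa(\vec\mu)$ put
\[\dec(\vec\mu,X,Y)=h_{\kappa(\vec\mu)}(X)\big(t(\vec\mu),Y\big)\]
if the right side is defined, and $\dec(\vec\mu,X,Y)=\emptyset$ otherwise.
\end{definition}

Such tags are used in \cite{BZ1} in order to tell the measures apart, as follows.

\begin{claim}[Separation]
\label{sep}
For $\sigma,\tau<\lambda$, the set $\{\vec\mu\mid t(\vec\mu)=t_\tau\cap\kappa(\vec\mu)\}$ belongs to $U_\sigma$ iff $\sigma=\tau$. Consequently, $\vec U$-almost every $\vec\nu$ satisfies:
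\begin{enumerate}
\item [$(\dagger)$] $t(\vec\mu)\neq t(\vec\nu)\cap\kappa(\vec\mu)$ for $\vec\nu$-almost all $\vec\mu$.
\end{enumerate}
\end{claim}

\pf
The set belongs to $U_\sigma$ iff $t_\sigma=j(t_\tau)\cap\kappa=t_\tau$, and the tags $t_\tau$ are distinct. It follows that $\vec U\uhr\tau$ satisfies $(\dagger)$ in $M$ for every $\tau<\lambda$.
\hfill \qedref{sep}

\begin{definition}[Good sequences]
A sequence $\vec w\in\MS\cup\{\vec U\}$ is \textbf{good} if the following holds. Suppose that $g(\vec\mu,\vec\nu)\subseteq V_{\kappa(\vec\mu)}$ is given for all $\vec\mu,\vec\nu\in\MS$ with $\kappa(\vec\mu)<\kappa(\vec\nu)<\kappa(\vec w)$. Then there is $X\subseteq\kappa(\vec w)$ such that for $\vec w$-almost all $\vec\nu$, for $\vec\nu$-almost all $\vec\mu$,
\begin{equation}
\label{eqgood}
\dec\big(\vec\mu,\ X\cap\kappa(\vec\mu),\ t(\vec\nu)\cap\kappa(\vec\mu)\big)=g(\vec\mu,\vec\nu).
\end{equation}
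\end{definition}

The point is that the left side of (\ref{eqgood}) mentions $\vec\nu$ only through a bounded piece of its tag.

\begin{lemma}[Coding pairs of measures]
\label{coding}
$\vec U$ is good, and $\vec U$-almost every $\vec w$ is good.
\end{lemma}

\pf
Let $g$ be given. For $\tau<\lambda$ define a function $g_\tau$ on $\MS$ by $g_\tau(\vec\mu)=j(g)(\vec\mu,\vec U\uhr\tau)$. Thus $g_\tau(\vec\mu)\subseteq V_{\kappa(\vec\mu)}$. Now apply $j$ a second time, and for $\sigma<\tau<\lambda$ put
\[F(t_\sigma,t_\tau)=j(g_\tau)(\vec U\uhr\sigma)\subseteq V_\kappa.\]
The tags are distinct, so $F$ is a function, and its size is $\lambda$. Choose $X\subseteq\kappa$ such that $h_\kappa(X)=F$.

For $\vec\nu\in\MS$, let $B(\vec\nu)$ be the set of $\vec\mu\in\MS\cap V_{\kappa(\vec\nu)}$ which satisfy (\ref{eqgood}). Fix $\tau<\lambda$ and let $B_\tau=j(B)(\vec U\uhr\tau)$. Since $j$ fixes the members of $V_\kappa$,
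\[B_\tau=\{\vec\mu\in\MS\mid\dec(\vec\mu,X\cap\kappa(\vec\mu),t_\tau\cap\kappa(\vec\mu))=g_\tau(\vec\mu)\}.\]
If $\sigma<\tau$ then
\[j(\dec)\big(\vec U\uhr\sigma,\ j(X)\cap\kappa,\ j(t_\tau)\cap\kappa\big)=h_\kappa(X)(t_\sigma,t_\tau)=j(g_\tau)(\vec U\uhr\sigma),\]
which means that $B_\tau\in U_\sigma$. So $B_\tau\in\cap(\vec U\uhr\tau)$ whenever $\tau>0$. Therefore the set of $\vec\nu$ such that $\ell(\vec\nu)=0$ or $B(\vec\nu)\in\cap\vec\nu$ belongs to every $U_\tau$. This shows that $\vec U$ is good.

Let $0<\rho<\lambda$. Since $\cap\vec U\subseteq\cap(\vec U\uhr\rho)$, the same sets $X$ work for $\vec U\uhr\rho$. The models $V$ and $M$ have the same $V_{\kappa+1}$, and $j(\MS)$, $j(t)$, $j(\dec)$ agree with $\MS$, $t$, $\dec$ below $\kappa$. Hence $M$ thinks that $\vec U\uhr\rho$ is good. Sequences of length $0$ are good vacuously, so the good sequences form a set in $\cap\vec U$.
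\hfill \qedref{coding}

\medskip
We can now specify $\A$. It is a coherent set in $\cap\vec U$ whose members are good and satisfy $(\dagger)$. If $\lambda=\kappa^+$ we also demand that $\ell(\vec\nu)<\kappa(\vec\nu)^+$ for every $\vec\nu\in\A$.

Let $G\subseteq R(\vec U)$ be generic. Put $C'=\acc(C_G)$ and $E=\acc(C')$, so $E$ is a club of $\kappa$. For $\beta\in C'$, let $\vec\nu_\beta$ be the member of $MS_G$ with critical point $\beta$, and let $G_\beta=G(\vec\nu_\beta)$ and $s_\beta=t(\vec\nu_\beta)$. We also write $\vec\nu_\kappa=\vec U$ and $G_\kappa=G$. In the rest of this section $2^\beta$ is computed in $V$. The intervals $[\beta,2^\beta)$ for $\beta\in C'$ are pairwise disjoint, since the members of $C_G$ are inaccessible in $V$.

\begin{definition}[The ladders]
For $\delta\in E$ and $\beta\in C'\cap\delta$ let
\[\xi(\delta,\beta)=\beta+i,\quad\text{where }x^\beta_i=s_\delta\cap\beta.\]
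Let $L_\delta$ be any cofinal subset of $\{\xi(\delta,\beta)\mid\beta\in C'\cap\delta\}$ of order type $\cf(\delta)$.
\end{definition}

Thus $\xi(\delta,\beta)\in[\beta,2^\beta)$, and this ordinal determines both $\beta$ and $s_\delta\cap\beta$.

\begin{theorem}[Uniformization on a club]
\label{unif}
In $V[G]$, the ladder system $\la L_\delta\mid\delta\in E\ra$ has the uniformization property.
\end{theorem}

\pf
Let $\la c_\delta\mid\delta\in E\ra$ be a regressive coloring. The main step is the following assertion.
\begin{enumerate}
\item [$(\ddagger)$] If $\gamma\leq\kappa$ and $E\cap\gamma$ is unbounded in $\gamma>0$, then there are $\rho<\gamma$ and a function $u$ which uniformizes $\la c_\delta\mid\delta\in E,\ \rho<\delta<\gamma\ra$.
\end{enumerate}

To prove it, we first replace the colors by sets. If $\xi(\delta,\beta)\in L_\delta$ then its color is less than $2^\beta$, so we may let
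\[y_\delta(\beta)=x^\beta_k,\quad\text{where }k=c_\delta(\xi(\delta,\beta)).\]
For all other $\beta<\delta$ let $y_\delta(\beta)=\emptyset$. Using the G\"odel pairing function, code $y_\delta$ by the set $x(\delta)=\{\la\alpha,\beta\ra\mid\alpha\in y_\delta(\beta)\}\subseteq\delta$. Put $x(\delta)=\emptyset$ for $\delta\notin E$.

By Facts \ref{facts}(4), $x\uhr\gamma\in V[G_\gamma]$. Apply Lemma \ref{local} to $R(\vec\nu_\gamma)$ and a name for $x\uhr\gamma$. We get $f\in V$ such that
\begin{equation}
\label{eqone}
x(\delta)=f(\vec\nu_\delta)[G_\delta]\quad\text{for all sufficiently large }\delta\in E\cap\gamma.
\end{equation}

Work in $V$ for a moment. For each $\vec\nu\in\A\cap V_\gamma$ of positive length, let $\dot y_{\vec\nu}$ be the $R(\vec\nu)$-name for the function
\[\beta\longmapsto\{\alpha<\beta\mid\la\alpha,\beta\ra\in f(\vec\nu)[\dot K]\},\]
where $\dot K$ names the generic filter. Apply Lemma \ref{local} again, this time to $R(\vec\nu)$ and $\dot y_{\vec\nu}$, and denote the resulting function by $g(\cdot,\vec\nu)$. Let $g$ take the value $\emptyset$ at all remaining pairs. Since $\vec\nu_\gamma$ is good, there is a set $X\subseteq\gamma$ in $V$ which satisfies (\ref{eqgood}) almost everywhere for this $g$.

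Back in $V[G]$, we define $u$ on $\gamma$. For $\beta\in C'\cap\gamma$ and $i<2^\beta$ put
\[u(\beta+i)=k\quad\text{if}\quad\dec(\vec\nu_\beta,X\cap\beta,x^\beta_i)[G_\beta]=x^\beta_k.\]
If there is no such $k$, and at all other ordinals, let $u$ be $0$.

By Facts \ref{facts}(3) there is $\rho<\gamma$ with the following property. For every $\delta\in E$ between $\rho$ and $\gamma$, the equality in (\ref{eqone}) holds, and (\ref{eqgood}) holds with $\vec\nu=\vec\nu_\delta$ for $\vec\nu_\delta$-almost all $\vec\mu$. Fix such a $\delta$. The filter $G_\delta$ is generic for $R(\vec\nu_\delta)$, and it interprets $\dot y_{\vec\nu_\delta}$ as $y_\delta$. So for all sufficiently large $\beta\in C'\cap\delta$,
\[y_\delta(\beta)=g(\vec\nu_\beta,\vec\nu_\delta)[G_\beta]=\dec(\vec\nu_\beta,X\cap\beta,s_\delta\cap\beta)[G_\beta].\]
The first equality is given by Lemma \ref{local}, and the second by Facts \ref{facts}(3) applied to $G_\delta$. If moreover $\xi(\delta,\beta)\in L_\delta$, then this says that $u(\xi(\delta,\beta))=c_\delta(\xi(\delta,\beta))$. We have proved $(\ddagger)$.

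We now show, by induction on $\gamma\leq\kappa$, that $\la c_\delta\mid\delta\in E\cap\gamma\ra$ can be uniformized. There is nothing to do if $E\cap\gamma=\emptyset$.

Suppose that $E\cap\gamma$ is unbounded in $\gamma$. Take $\rho$ and $u$ from $(\ddagger)$, and let $u'$ be given by the induction hypothesis for $\rho+1$. The function which agrees with $u'$ below $\rho$ and with $u$ from $\rho$ on is as required.

Otherwise $E\cap\gamma$ has a largest element $\delta$. Let $u$ be given by the induction hypothesis for $\delta$. By $(\dagger)$ there is $\rho<\delta$ such that $s_\varepsilon\neq s_\delta\cap\varepsilon$ whenever $\varepsilon\in E$ and $\rho<\varepsilon<\delta$. For such an $\varepsilon$ we have $s_\varepsilon\cap\beta\neq s_\delta\cap\beta$ for all large $\beta<\varepsilon$, so $L_\varepsilon\cap L_\delta$ is bounded in $\varepsilon$. Change $u$ on $L_\delta\setminus\rho$ so that it agrees with $c_\delta$ there. This does not affect $L_\varepsilon$ if $\varepsilon\leq\rho$, and it affects only a bounded part of $L_\varepsilon$ if $\rho<\varepsilon<\delta$. The induction is complete.
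\hfill \qedref{unif}

\begin{remark}
\label{rem}
The club cannot be replaced by the set of all limit ordinals below $\kappa$. Let $\theta$ be the least cardinal with $2^\theta>2^{\aleph_0}$. Then $\theta<\kappa$ is regular and uncountable, and $\Phi_\theta$ holds by \cite{DS} (a detailed proof for weakly inaccessible $\theta$ is given in \cite{BGH}). So uniformization fails already on the limit ordinals below $\theta$.
\end{remark}

\section{Whitehead groups}

In this section $\lambda=\kappa^+$, and we work in $V[G]$. By the choice of $\A$ and Facts \ref{facts}(5), every member of $E$ is a singular cardinal. This allows us to use any number of colors below $\kappa$ on all the ladders, including the short ones.

\begin{lemma}[Many colors]
\label{many}
If $\theta<\kappa$, then every coloring $\la c_\delta:L_\delta\to\theta\mid\delta\in E\ra$ can be uniformized.
\end{lemma}

\pf
We recall the standard construction, by induction on $\gamma\in E$, of an injection $r_\gamma$ on $E\cap(\gamma+1)$ with $r_\gamma(\delta)<\delta$. Finite tuples are coded by ordinals, and the members of $E$ are closed under this coding. The case $\gamma=\min E$ is trivial. If $\gamma$ has a predecessor $\gamma'$ in $E$, let $r_\gamma(\delta)=\la0,r_{\gamma'}(\delta)\ra$ for $\delta\leq\gamma'$ and $r_\gamma(\gamma)=\la1,0\ra$. Otherwise choose an increasing continuous sequence $\la\gamma_i\mid i\leq\cf(\gamma)\ra$ in $E$ which ends with $\gamma$ and satisfies $\gamma_0>\cf(\gamma)$. Put
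\[r_\gamma(\delta)=
\begin{cases}
\la0,0,r_{\gamma_0}(\delta)\ra&\text{if }\delta\leq\gamma_0,\\
\la1,i,r_{\gamma_{i+1}}(\delta)\ra&\text{if }\gamma_i<\delta\leq\gamma_{i+1},\\
\la2,i,0\ra&\text{if }\delta=\gamma_i\text{ and }i\text{ is a limit ordinal.}
\end{cases}\]

Now fix $\gamma\in E$ above $\theta$. For $\delta\in E\cap(\gamma+1)$, give the color $r_\gamma(\delta)$ to the points of $L_\delta$ above $r_\gamma(\delta)$. Give the color $0$ to all other points of all ladders. This coloring is regressive, and a function which uniformizes it shows that the ladders $L_\delta$ with $\delta\leq\gamma$ have pairwise disjoint tails. So any coloring of these ladders can be uniformized. For $\delta>\gamma$, the given $c_\delta$ is regressive above $\gamma$, and Theorem \ref{unif} applies. Use the first uniformizing function below $\gamma$ and the second from $\gamma$ on.
\hfill \qedref{many}

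\medskip
The passage from ladders to groups is due to Shelah, see \cite{EM}.

\begin{corollary}[A Whitehead group]
\label{white}
There is an abelian group $W$ of size $\kappa$ such that $\Ext(W,N)=0$ whenever $|N|<\kappa$. All subgroups of $W$ of size less than $\kappa$ are free, but $W$ is not free in any cofinality preserving extension.
\end{corollary}

\pf
Let $S=\{\delta\in E\mid\cf(\delta)=\omega\}$, and let $\eta_\delta$ enumerate $L_\delta$ increasingly for $\delta\in S$. Let $P$ be the free abelian group on generators $a_\xi$ for $\xi<\kappa$ and $b_{\delta,n}$ for $\delta\in S$, $n<\omega$. Let $Q$ be generated by the elements
\[e_{\delta,n}=2b_{\delta,n+1}-b_{\delta,n}-a_{\eta_\delta(n)},\]
and let $W=P/Q$.

Suppose that $|N|<\kappa$ and $\varphi:Q\to N$ is a homomorphism. By Lemma \ref{many} there are $u:\kappa\to N$ and numbers $n_\delta$ such that $u(\eta_\delta(n))=-\varphi(e_{\delta,n})$ for all $n\geq n_\delta$. Define $\psi:P\to N$ by $\psi(a_\xi)=u(\xi)$, by $\psi(b_{\delta,n})=0$ for $n\geq n_\delta$, and by the downward recursion
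\[\psi(b_{\delta,n})=2\psi(b_{\delta,n+1})-u(\eta_\delta(n))-\varphi(e_{\delta,n})\]
for $n<n_\delta$. Then $\psi$ extends $\varphi$. Hence $\Ext(W,N)=0$.

If $B\subseteq W$ is a subgroup of size less than $\kappa$, it follows that $\Ext(B,N)=0$ whenever $|N|<\kappa$. So a free presentation of $B$ of size less than $\kappa$ splits, and $B$ is free.

Let $W_\gamma$ be generated by the images of the $a_\xi$ and $b_{\delta,n}$ with $\xi,\delta<\gamma$. These subgroups form a continuous filtration of $W$. For $\delta\in S$, the image of $b_{\delta,0}$ in $W/W_\delta$ is divisible by every $2^n$. It is nonzero, since sending each $b_{\delta,n}$ to $2^{-n}$ and all other generators to $0$ induces a homomorphism from $W/W_\delta$ to $\mathbb Q$. So $W/W_\delta$ is not free for any $\delta\in S$. If $W$ were free then $W/W_\gamma$ would be free for club many $\gamma$. But $S$ contains all the points of countable cofinality in a club, so it is stationary in every cofinality preserving extension.
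\hfill \qedref{white}

\section{Saturation of the nonstationary ideal}

We return to an arbitrary $\lambda$ as in $(*)$. By Claim \ref{sep}, every $U_\tau$ contains a set which belongs to no other measure of the sequence, so $\vec U$ has no repeat point. This allows us to use the following results of Ben-Neria \cite{BN}. The first two are also stated in \cite[Section 2]{BZ1}.

\begin{facts}
\label{clubs}
\begin{enumerate}
\item If $Z\in U_\tau$ for all sufficiently large $\tau<\lambda$, then $O(Z)$ contains a club of $\kappa$ in $V[G]$.
\item If $p$ forces that $\dot D$ is a club of $\kappa$, then there are an extension $p^*$ of $p$ with the same stem, and a set $\Gamma$ which belongs to $U_\tau$ for all sufficiently large $\tau<\lambda$, such that $p^*\force O(\Gamma)\subseteq\dot D$.
\item If $\lambda\geq\kappa^{++}$ then any fewer than $\kappa$ stationary subsets of $\kappa$ in $V[G]$ reflect simultaneously.
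\end{enumerate}
\end{facts}

We show that $\NS_\kappa$ inherits its saturation from the bounded ideal on $\lambda$. The sets $Z(\dot S,d)$ below are modeled on the analysis of stationary sets in \cite{BN}. An \textbf{almost disjoint family on $\lambda$} means a family of unbounded subsets of $\lambda$ with pairwise bounded intersections.

\begin{theorem}[The saturation in the Radin extension]
\label{sat}
Let $\theta>\kappa$ be regular. Then $\NS_\kappa$ is $\theta$-saturated in $V[G]$ iff there is no almost disjoint family on $\lambda$ of size $\theta$ in $V$.
\end{theorem}

\pf
For a name $\dot S$ for a subset of $\kappa$ and a stem $d$, let $Z(\dot S,d)$ be the set of all $\vec\nu\in\A$ of positive length such that
\[d\fr\la\vec\nu,a\ra\fr\la\vec U,A\ra\force\kappa(\vec\nu)\in\dot S\]
for some $a$ and $A$ which make this a condition. Let $I(\dot S,d)=\{\tau<\lambda\mid Z(\dot S,d)\in U_\tau\}$. We make two observations.

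\emph{If $\dot D$ is a name for a club, then $I(\dot D,d)$ contains an end-segment of $\lambda$ for every stem $d$.} Take $p^*=d\fr\la\vec U,A\ra$ and $\Gamma$ from Facts \ref{clubs}(2), where we may assume that $A$ is coherent. If $\vec\nu\in A\cap\Gamma$ has positive length, then the one-point extension of $p^*$ by $\vec\nu$ shows that $\vec\nu\in Z(\dot D,d)$.

\emph{If $\dot S$ is not forced to be nonstationary, then $I(\dot S,d)$ is unbounded in $\lambda$ for some stem $d$.} Assume not. There are only $\kappa<\lambda$ stems, so the sets $I(\dot S,d)$ have a common bound. Hence the diagonal intersection
\[Y=\{\vec\nu\in\A\mid\ell(\vec\nu)>0\text{ and }\vec\nu\notin Z(\dot S,d)\text{ for every stem }d\in V_{\kappa(\vec\nu)}\}\]
belongs to $U_\tau$ for all large $\tau$. Take a generic filter for which $S$ is stationary. By Facts \ref{clubs}(1), $S\cap O(Y)$ is unbounded. Apply Lemma \ref{local}$(b)$ to the characteristic function of $S$. It gives some $\vec\nu\in Y$ and a condition whose stem ends with $\vec\nu$ and which forces $\kappa(\vec\nu)\in\dot S$. This contradicts the definition of $Y$.

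Suppose now that some condition $p$ forces that $\la\dot S_i\mid i<\theta\ra$ are stationary sets with pairwise nonstationary intersections. We may assume that the $\dot S_i$ are empty whenever $p$ is not in the generic filter. So for $i\neq k$ there is a name $\dot D_{ik}$ for a club such that the weakest condition forces $\dot S_i\cap\dot S_k\cap\dot D_{ik}=\emptyset$. By the second observation and the regularity of $\theta$, there is one stem $d$ such that $I(\dot S_i,d)$ is unbounded for $\theta$ many $i$. If $i\neq k$ then
\[Z(\dot S_i,d)\cap Z(\dot S_k,d)\cap Z(\dot D_{ik},d)=\emptyset.\]
Indeed, three conditions which witness that $\vec\nu$ belongs to these sets would have a common direct extension, and it would force $\kappa(\vec\nu)\in\dot S_i\cap\dot S_k\cap\dot D_{ik}$. By the first observation, $I(\dot S_i,d)\cap I(\dot S_k,d)$ is bounded. We have found in $V$ an almost disjoint family on $\lambda$ of size $\theta$.

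The converse uses the coding. Given $I\subseteq\lambda$ in $V$, choose $X\subseteq\kappa$ such that $h_\kappa(X)$ has domain $\{(t_\tau,\emptyset)\mid\tau\in I\}$ and constant value $\{0\}$. Let
\[Z_I=\{\vec\nu\in\MS\mid\dec(\vec\nu,X\cap\kappa(\vec\nu),\emptyset)\neq\emptyset\}.\]
Then $Z_I\in U_\tau$ iff $\tau\in I$. If $I$ is unbounded then $O(Z_I)$ is stationary. To see this, take any condition and any name for a club, and let $p^*$ and $\Gamma$ be as in Facts \ref{clubs}(2). Some $U_\tau$ contains both $Z_I$ and $\Gamma$, so $p^*$ has a one-point extension by a member of $Z_I\cap\Gamma$. If $I\cap J$ is bounded then $O(Z_I)\cap O(Z_J)=O(Z_I\cap Z_J)$ is nonstationary, by Facts \ref{clubs}(1) applied to the complement of $Z_I\cap Z_J$. So an almost disjoint family on $\lambda$ yields equally many stationary sets with pairwise nonstationary intersections.
\hfill \qedref{sat}

\medskip
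There is always an almost disjoint family on $\lambda$ of size $\lambda^+$, so $\NS_\kappa$ is not $\kappa^{++}$-saturated in $V[G]$ itself. In the proof of the main theorem we shall collapse $\lambda^+$, using a forcing from an inner model in order to keep $2^\kappa$ large.

\medskip
\par\noindent\emph{Proof of Theorem \ref{main}}. \newline
Let $\lambda=\kappa^+$ if $(\gimel)$ is desired, and $\lambda=\kappa^{++}$ if $(\daleth)$ is desired. Let $\mu>\lambda^{++}$ be a regular cardinal above the given ordinal. By \cite{La} we may pass to a model $V_1$ in which GCH holds from $\kappa$ on and the supercompactness of $\kappa$ is indestructible under $\kappa$-directed closed forcing. Let $V$ be the extension of $V_1$ by ${\rm Add}(\kappa,\mu)$. In $V$, the cardinal $\kappa$ is supercompact and $2^\kappa=2^\lambda=\mu$. So there is an embedding $j$ which satisfies $(*)$.

By an argument of Baumgartner \cite{Ba}, $V$ has no almost disjoint family on $\lambda$ of size $\lambda^{++}$. Suppose that $\la I_i\mid i<\lambda^{++}\ra$ is such a family. By the $\kappa^+$-cc there is a function $b:[\lambda^{++}]^2\to\lambda$ in $V_1$ such that $I_i\cap I_k\subseteq b(\{i,k\})$. In $V_1$ we have $2^\lambda=\lambda^+$, so by the Erd\H{o}s--Rado theorem $b$ is constant on the pairs from a set of size $\lambda^+$. This gives $\lambda^+$ pairwise disjoint nonempty subsets of $\lambda$, which is absurd.

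Let $G\subseteq R(\vec U)$ be generic over $V$. In $V[G]$, the cardinal $\kappa$ is strongly inaccessible and $2^\kappa=\mu$. Item $(\aleph)$ holds by Theorem \ref{unif}, and $\NS_\kappa$ is $\lambda^{++}$-saturated by Theorem \ref{sat}. Depending on $\lambda$, we have $(\gimel)$ by Corollary \ref{white} or $(\daleth)$ by Facts \ref{clubs}(3).

Finally, force over $V[G]$ with $\mathbb C={\rm Col}(\kappa^+,\lambda^+)$ as computed in $V_1$. This forcing has size $\lambda^+$, and it is $\kappa^+$-closed in $V_1$. Since $V[G]$ is a $\kappa^+$-cc extension of $V_1$, Easton's lemma shows that $\mathbb C$ adds no $\kappa$-sequences to $V[G]$. Hence $\power(\kappa)$ and $\NS_\kappa$ do not change, and $(\aleph)$ persists together with $(\gimel)$ or $(\daleth)$. The cardinal $\theta=(\lambda^{++})^V$ becomes $\kappa^{++}$, and all larger cardinals are preserved. In particular, $2^\kappa=\mu>\kappa^{++}$.

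Suppose that the final model has a sequence of $\theta$ stationary sets with pairwise nonstationary intersections. Each of them belongs to $V[G]$. As $|\mathbb C|<\theta$, a single condition in the generic filter decides $\theta$ many terms of the sequence. The decided terms form a family in $V[G]$, contradicting the $\theta$-saturation of $\NS_\kappa$ there. This proves $(\beth)$.
\hfill \qedref{main}

\section{Conclusions and Open Problems}

The diagram below displays the implications between the statements we have discussed, for a strongly inaccessible $\kappa$.

\[\xymatrix{
*\txt{Uniformization\\ on a club} \ar[d] & & *\txt{$\NS_\kappa$ is\\ $2^\kappa$-saturated} \ar[dd] \\
*\txt{Failure of\\ weak diamond} \ar[drr] \\
& & *\txt{Failure of\\ diamond}
}\]

\medskip

The consistency of the two lower statements is due to Woodin and to \cite{BGH}. Theorem \ref{main} shows that the two upper statements are consistent, and that they can hold together.

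Our ladders have a special form, and Theorem \ref{unif} says nothing about other ladder systems. Under ${\rm MA}_{\aleph_1}$ no special form is needed at $\aleph_1$. Call a ladder system on $\kappa$ \emph{almost free} if every subsystem of size less than $\kappa$ has pairwise disjoint tails. The proof of Lemma \ref{many} shows that ours is almost free when $\lambda=\kappa^+$.

\begin{question}
\label{q1}
Is it consistent that a strongly inaccessible cardinal carries an almost free ladder system on a club, and that every almost free ladder system on it has the uniformization property?
\end{question}

\end{document}
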